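\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fW}{\mathfrak{W}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Absolute continuity by dilating twice]{Absolute continuity for commuting row contractions, by dilating twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clou\^atre and Davidson proved that a commuting row contraction is the direct sum of an absolutely continuous tuple and a totally singular spherical unitary. They also characterized absolute continuity by means of the minimal co-extension, and showed that it holds for all completely non-unitary tuples. We give a short geometric proof of these results. It consists of applying the dilation theorem a second time, to the part of the minimal co-extension that acts on the complement of the original space. Henkin's theorem for the Drury--Arveson space, an ingredient of the earlier proofs, becomes a consequence.
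\end{abstract}

\maketitle

\section{Introduction}

By the work of Sz.-Nagy and Foias \cite{NF}, a Hilbert space contraction has a weak-$*$ continuous $H^\infty$ functional calculus precisely when its minimal unitary dilation has absolutely continuous spectral measure. The only possible obstruction is a singular unitary direct summand. In particular, there is no obstruction for a completely non-unitary contraction.

Eschmeier \cite{Esch} extended this picture to commuting tuples that satisfy von Neumann's inequality over the unit ball. For a general commuting row contraction $T$, the place of $H^\infty$ is taken by the multiplier algebra $\cM_d$ of the Drury--Arveson space, and $T$ is called absolutely continuous if it has a weak-$*$ continuous $\cM_d$ functional calculus. Clou\^atre and Davidson \cite[Theorems 3.2, 3.7 and 4.3]{CDac} settled this case with three theorems. First, $T$ is absolutely continuous if and only if the spherical unitary part of its minimal co-extension is, and this can be read from a spectral measure. Second, $T$ is always the direct sum of an absolutely continuous tuple and a totally singular spherical unitary. Third, $T$ is absolutely continuous whenever it is completely non-unitary.

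Their proof depends on the analysis in \cite{CDdual} of the bidual of $\cA_d$, the norm closure of the polynomials in $\cM_d$. Bickel, Hartz and McCarthy \cite{BHM} found an approach that avoids the bidual and applies to many other spaces on the ball. It relies instead on the measure theory of the ball algebra. Both approaches need the fact that Henkin measures form a band, whose proof in \cite[Lemma 3.3]{BHM} combines Henkin's classical theorem, the Glicksberg--K\"onig--Seever decomposition, Rainwater's lemma and Bishop's peak interpolation theorem.

We show that the dilation theorem for commuting row contractions is enough. Suppose that $T$ acts on $\cH$ and that its minimal co-extension $V$ acts on $\cK$. The restriction of $V$ to $\cK\ominus\cH$ is again a commuting row contraction, so it has a co-extension of its own. One chain of inequalities then shows that this restriction is absolutely continuous. Hence the singular part of $V$ lies inside $\cH$, where it is a direct summand of $T$. The three theorems and the band property all follow from this.

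The argument has a non-commutative antecedent. Absolutely continuous vectors were introduced by Davidson, Li and Pitts \cite{DLP} for row isometries, and Muhly and Solel \cite[Section 4]{MS} compared the absolutely continuous vectors of a row contraction with those of its minimal isometric dilation. There, as for a single contraction, the dilation acts as a shift on $\cK\ominus\cH$. In the commutative theory it need not act as a multiple of the $d$-shift, and the second dilation makes up for this. The last assertion of Lemma \ref{L:basic} is a version of Popescu's result \cite{Pop} that completely non-coisometric row contractions have a weak-$*$ continuous calculus. The proof of Lemma \ref{L:henkin} is modelled on invariant subspace proofs of the F. and M. Riesz theorem \cite{Helson}, and the sesquilinear form in the proof of Theorem \ref{T:AS} is a device of Mlak \cite{Mlak}.

Section \ref{S:prelim} fixes terminology and states the dilation theorem. Section \ref{S:ac} contains the key step (Proposition \ref{P:key}), followed by the characterization of absolute continuity (Theorem \ref{T:char}) and the decomposition (Theorem \ref{T:AS}). Section \ref{S:cnu} treats completely non-unitary tuples (Theorem \ref{T:cnu}). Hilbert spaces are not assumed to be separable unless we say so.

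\section{Preliminaries and notation}\label{S:prelim}

\subsection{Co-extensions and the Drury--Arveson space}
Fix an integer $d\ge1$, and let $\bB_d$ and $\bS_d$ be the open unit ball and the unit sphere of $\bC^d$. The Drury--Arveson space $H^2_d$ has reproducing kernel $(1-\langle z,w\rangle)^{-1}$ on $\bB_d$. We regard its multiplier algebra $\cM_d$ as a weak-$*$ closed subalgebra of $B(H^2_d)$, and we write $\cA_d$ for the norm closure of the polynomials. The multiplier norm dominates the supremum norm, so functions in $\cA_d$ are continuous on the closed ball.

A tuple $T=(T_1,\dots,T_d)$ of commuting operators is a \emph{commuting row contraction} if $\sum_k T_kT_k^*\le I$. It is a \emph{spherical unitary} if moreover each $T_k$ is normal and $\sum_k T_kT_k^*=I$. The \emph{$d$-shift} $M_z$ is the commuting row contraction formed by the coordinate multipliers on $H^2_d$. The following theorem is due to M\"uller--Vasilescu \cite{MV} and Arveson \cite[Section 8]{Arv}.

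\begin{theorem}\label{T:dilation}
Let $T$ be a commuting row contraction on $\cH$. There are a cardinal $\kappa$, a spherical unitary $U$ on a space $\cK_2$, and an embedding of $\cH$ in $\cK=\cK_1\oplus\cK_2$, where $\cK_1=(H^2_d)^{(\kappa)}$, such that $V=M_z^{(\kappa)}\oplus U$ satisfies
\[
V_k^*\cH\subset\cH\quad\text{and}\quad V_k^*|_{\cH}=T_k^*\qquad(1\le k\le d).
\]
It can be arranged that no proper reducing subspace for $V$ contains $\cH$.
\end{theorem}

By a \emph{co-extension} of $T$ we always mean a tuple $V$ of this form. We call it \emph{minimal} if the last condition holds, in which case $\cK$ is separable whenever $\cH$ is. The theorem shows that the polynomial calculus of $T$ extends to a contractive homomorphism $f\mapsto f(T)$ on $\cA_d$.

\begin{defn}
A commuting row contraction $T$ is \emph{absolutely continuous} if the map $f\mapsto f(T)$ has a weak-$*$ continuous extension to $\cM_d$.
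\end{defn}

\subsection{Henkin functionals}
A functional in $\cA_d^*$ is \emph{Henkin} if it has a weak-$*$ continuous extension to $\cM_d$. A complex Borel measure on $\bS_d$ is \emph{Henkin} if integration against it is a Henkin functional. (These are called $\cA_d$--Henkin in \cite{CDac}.)

On bounded subsets of $\cM_d$, the weak-$*$ topology is metrizable and agrees with pointwise convergence on $\bB_d$. A \emph{null sequence} is a bounded sequence in $\cA_d$ that tends to $0$ pointwise on $\bB_d$. The next criterion is standard \cite[Lemma 1.1]{Esch}, \cite[Lemma 3.1]{BHM}, and we recall its proof.

\begin{lemma}\label{L:null}
A bounded linear map $\Phi:\cA_d\to B(\cH)$ has a weak-$*$ continuous extension to $\cM_d$ if and only if $\Phi(f_n)\to0$ in the weak operator topology for every null sequence $(f_n)$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, let $\sigma_nf$ be the Fej\'er means of the homogeneous expansion of $f\in\cM_d$. They are polynomials of norm at most $\|f\|$ that converge to $f$ locally uniformly. The difference of any two subsequences of $(\sigma_nf)$ is null, so $\Phi(\sigma_nf)$ has a weak-$*$ limit $\Psi(f)$. The map $\Psi$ is bounded and linear, and it extends $\Phi$.

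By the Krein--\v Smulian theorem, it remains to check that $\omega(\Psi(g_j))\to0$ when $\omega\in B(\cH)_*$ and $(g_j)$ is a bounded sequence in $\cM_d$ tending to $0$ pointwise. Take a Fej\'er mean $f_j$ of $g_j$ such that $|\omega(\Psi(g_j)-\Phi(f_j))|<1/j$ and $|g_j-f_j|<1/j$ on $(1-1/j)\bB_d$. Then $(f_j)$ is null, and the claim follows.
\end{proof}

Total singularity is defined in \cite{CDac} through a splitting $\cA_d^{**}\cong\cM_d\oplus\fW$ into two weak-$*$ closed ideals \cite[Theorem 4.2 and Corollary 4.3]{CDdual}. The corresponding splitting of the dual is $\cA_d^*=\cM_{d*}\oplus_1\fW_*$, where $\cM_{d*}$ is the space of Henkin functionals.

\begin{defn}\label{D:TS}
A commuting row contraction $T$ on $\cH$ is \emph{totally singular} if $f\mapsto\omega(f(T))$ belongs to $\fW_*$ for every $\omega\in B(\cH)_*$.
\end{defn}

Write $\phi_a$ for the component in $\cM_{d*}$ of $\phi\in\cA_d^*$. Each summand of $\cA_d^*$ is the annihilator of an ideal, so it is stable under $\phi\mapsto\phi(g\,\cdot)$ for $g\in\cA_d$. Thus
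\begin{equation}\label{E:module}
(\phi(g\,\cdot))_a=\phi_a(g\,\cdot).
\end{equation}
We refer to the splitting only once, to check that a summand which has already been constructed meets Definition \ref{D:TS}. We use nothing about the structure of $\fW$.

\section{Characterizing absolute continuity}\label{S:ac}

Let $T$ be a commuting row contraction on $\cH$. Its \emph{absolutely continuous vectors} form the closed subspace
\[
\cH_a=\{x\in\cH: f_n(T)x\to0\text{ weakly for every null sequence }(f_n)\},
\]
and we put $\cH_s=\cH\ominus\cH_a$. The subscripts $a$ and $s$ have the same meaning for tuples on other spaces. By Lemma \ref{L:null}, $T$ is absolutely continuous exactly when $\cH_s=\{0\}$.

If $T'$ is a commuting row contraction on $\cH'$ and $X:\cH\to\cH'$ is a bounded operator, then it is immediate that
\begin{equation}\label{E:int}
XT_k=T'_kX\ \text{ for all }k\quad\Longrightarrow\quad X\cH_a\subset\cH'_a.
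\end{equation}
In particular $\cH_a$ is invariant under each $T_k$, and so $\cH_s$ is invariant under each $T_k^*$.

\begin{lemma}\label{L:basic}
Let $V$ be a co-extension of $T$. Then $\cK_s$ reduces $V$ and $\cH_s\subset\cK_s\subset\cK_2$. Consequently,
\[
\sum_k\|T_k^*y\|^2=\|y\|^2\qquad(y\in\cH_s).
\]
\end{lemma}

\begin{proof}
Null sequences tend to $0$ weak-$*$ in $B(H^2_d)$, so $\cK_1\subset\cK_a$. The operator $0\oplus U_k^*$ commutes with $V$ by Fuglede's theorem, so it preserves $\cK_a$ by \eqref{E:int}. It differs from $V_k^*$ by an operator with range in $\cK_1$. Hence $V_k^*$ preserves $\cK_a$ as well, and $\cK_a$ reduces $V$.

Since $P_\cH V_k=T_kP_\cH$, we have $P_\cH\cK_a\subset\cH_a$, which means that $\cH_s\perp\cK_a$. Finally, if $y\in\cH_s$, then $y\in\cK_2$, so $T_k^*y=U_k^*y$ and $\sum_k\|U_k^*y\|^2=\|y\|^2$.
\end{proof}

Everything else follows from the next proposition.

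\begin{proposition}\label{P:key}
If $V$ is a minimal co-extension of $T$, then $\cH_s=\cK_s$. This subspace reduces $T$, and the restriction of $T$ to it is a spherical unitary.
\end{proposition}

\begin{proof}
The subspace $\cN=\cK\ominus\cH$ is invariant for $V$, so $R=V|_\cN$ is a commuting row contraction, with $R_k^*=P_\cN V_k^*|_\cN$. Apply Lemma \ref{L:basic} to $R$ and a co-extension of $R$. For $y\in\cN_s$ we obtain
\[
\|y\|^2=\sum_k\|P_\cN V_k^*y\|^2\le\sum_k\|V_k^*y\|^2\le\|y\|^2,
\]
so both inequalities are equalities. The first gives $V_k^*y=R_k^*y\in\cN_s$. The second gives $y=\sum_kV_kV_k^*y$, so the $\cK_1$-component of $y$ vanishes at the origin. The same is then true of $V^{*\alpha}y\in\cN_s$ for every multi-index $\alpha$. Thus all Taylor coefficients of that component are zero, and $y\in\cK_2$.

We have shown that $\cN_s$ is a subspace of $\cK_2$ which is invariant under each $U_k^*$. As $U_k^*$ commutes with $U$, the space $\cL=\bigvee_\alpha V^\alpha\cN_s$ reduces $V$. It is contained in $\cN$, hence orthogonal to $\cH$, and minimality forces $\cL=\{0\}$. Therefore $\cN=\cN_a\subset\cK_a$, that is, $\cK_s\subset\cH$.

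Since $\cK_s$ reduces $V$ and lies in $\cH\cap\cK_2$, it reduces $T$, and $T|_{\cK_s}=U|_{\cK_s}$ is a spherical unitary. The map $P_{\cK_s}|_\cH$ intertwines $T$ with $V$, so \eqref{E:int} gives $P_{\cK_s}\cH_a\subset\cK_a\cap\cK_s=\{0\}$. Hence $\cK_s\subset\cH_s$. The reverse inclusion is in Lemma \ref{L:basic}.
\end{proof}

To express the result in terms of spectral measures, we need the band property of Henkin measures \cite[Theorem 5.4]{CDdual}. We derive it from the proposition.

\begin{lemma}\label{L:henkin}
If $\mu$ is a Henkin measure, then so is $h|\mu|$ for every $h\in L^1(|\mu|)$.
\end{lemma}

\begin{proof}
Write $\mu=g|\mu|$ with $|g|=1$. Let $U$ be the tuple of coordinate multiplications on $\cK=L^2(|\mu|)$, and let $\cH$ be the closure of $\{\overline{pg}:p\text{ a polynomial}\}$. Then $\cH$ is invariant under each $U_k^*$. By the Stone--Weierstrass theorem, $U$ is a minimal co-extension of its compression to $\cH$. Thus $\cK_s\subset\cH$ by Proposition \ref{P:key}.

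For a null sequence $(f_n)$ and a polynomial $p$, we have
\[
\langle f_n(U)1,\overline{pg}\rangle=\int f_np\,d\mu\to0 .
\]
Hence $f_n(U)P_{\cK_s}1=P_{\cK_s}f_n(U)1\to0$ weakly, so $P_{\cK_s}1\in\cK_a\cap\cK_s=\{0\}$. The reducing subspace $\cK_a$ therefore contains $1$, and is all of $\cK$. Writing $h=x\overline y$ with $x,y\in\cK$, we get $\int f_nh\,d|\mu|=\langle f_n(U)x,y\rangle\to0$.
\end{proof}

Let $U$ be a spherical unitary on a separable space, with projection-valued spectral measure $E$. A \emph{scalar spectral measure} of $U$ is a finite positive measure with the same null sets as $E$. By the spectral theorem, such a measure exists, and every such measure equals $\langle E(\cdot)x,x\rangle$ for some vector $x$.

\begin{theorem}\label{T:char}
Let $T$ be a commuting row contraction on $\cH$ with minimal co-extension $M_z^{(\kappa)}\oplus U$. Then $T$ is absolutely continuous if and only if $U$ is. When $\cH$ is separable, this holds if and only if a scalar spectral measure $\mu$ of $U$ is Henkin.
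\end{theorem}

\begin{proof}
We have $\cH_s=\cK_s$, and since $\cK_1\subset\cK_a$, the space $\cK_s$ is zero exactly when $U$ is absolutely continuous. By Lemma \ref{L:null}, this means that all the measures $\langle E(\cdot)x,y\rangle$ are Henkin. In the separable case $\mu$ is one of these measures, and all of them are absolutely continuous with respect to $\mu$. Now apply Lemma \ref{L:henkin}.
\end{proof}

We come to the decomposition theorem.

\begin{theorem}\label{T:AS}
Every commuting row contraction $T$ is a direct sum $A\oplus S$, where $A$ is absolutely continuous and $S$ is a totally singular spherical unitary.
\end{theorem}

\begin{proof}
By Proposition \ref{P:key}, $T=A\oplus S$ with respect to $\cH=\cH_a\oplus\cH_s$, and $S$ is a spherical unitary. By the definition of $\cH_a$, the tuple $A$ is absolutely continuous, while $S$ has no non-zero absolutely continuous vector.

It remains to translate the last property into Definition \ref{D:TS}. For $x,y\in\cH_s$ put $\phi^{x,y}(f)=\langle f(S)x,y\rangle$. The bounded sesquilinear form $(x,y)\mapsto(\phi^{x,y})_a(1)$ equals $\langle Bx,y\rangle$ for some operator $B$ on $\cH_s$. Since $\phi^{x,y}(g\,\cdot)=\phi^{x,g(S)^*y}$, equation \eqref{E:module} gives
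\[
(\phi^{x,y})_a(g)=\langle Bx,g(S)^*y\rangle=\langle g(S)Bx,y\rangle\qquad(g\in\cA_d).
\]
The left side is a Henkin functional of $g$ for every $y$, so $Bx$ is an absolutely continuous vector for $S$. Hence $B=0$, and each $\phi^{x,y}$ lies in $\fW_*$. This suffices, because $\fW_*$ is closed and the vector functionals span a norm dense subspace of $B(\cH_s)_*$.
\end{proof}

The singularity of $S$ can also be stated and proved without mentioning $\fW$. If $E$ is the spectral measure of $S$ and $x\in\cH_s$, then $\mu_x=\langle E(\cdot)x,x\rangle$ is singular to every Henkin measure $\nu$. Indeed, choose a Borel set $\Omega$ such that $\mu_x|_\Omega$ is the part of $\mu_x$ that is absolutely continuous with respect to $|\nu|$. All the measures $\langle E(\cdot)E(\Omega)x,y\rangle$ are Henkin by Lemma \ref{L:henkin}. So $E(\Omega)x$ is an absolutely continuous vector for $S$, and must be zero.

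\section{The completely non-unitary case}\label{S:cnu}

A commuting row contraction is \emph{completely non-unitary} if none of its restrictions to non-zero invariant subspaces is a spherical unitary.

\begin{theorem}\label{T:cnu}
Every completely non-unitary commuting row contraction is absolutely continuous.
\end{theorem}

\begin{proof}
By Proposition \ref{P:key}, the restriction of the tuple to $\cH_s$ is a spherical unitary. Hence $\cH_s=\{0\}$.
\end{proof}

No measure occurs in the proof of this theorem, which uses only Theorem \ref{T:dilation}, Lemmas \ref{L:null} and \ref{L:basic}, and Proposition \ref{P:key}. The argument does rely on the inequality $\sum_kV_kV_k^*\le I$ and on the existence of co-extensions, so we make no claim to recover the results of \cite{BHM} for other spaces on the ball.

\end{document}
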